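\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}{Problem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newcommand{\one}{\mathbf 1}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{Spectral extrema of $K_{s,t}$-minor free graphs:\\ how large must the order be?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}
For $2\le s\le t$ and all $n$ beyond an unspecified bound, Zhai and Lin found the $n$-vertex $K_{s,t}$-minor free graph of largest spectral radius. We determine all extremal graphs for every $n\ge 2^{40s}t^2$. In this range the answer depends on the size of $n$ as well as on its residue modulo $t$, and it can differ from that of Zhai and Lin. Both the exponential dependence on $s$ and the quadratic dependence on $t$ are necessary. We deduce that the least order from which the Zhai--Lin theorem holds is $\Theta(t^4/s)+2^{\Theta(s)}$, and that it equals $(1+O(s/t))(s-1)^3t^4/(s+1)^4$ when $t\ge2^{23s}$.

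\section{Introduction}

A graph $G$ is \emph{$H$-minor free} if no sequence of deletions and edge contractions turns it into $H$. We write $A(G)$ for its adjacency matrix, $\rho(G)$ for its spectral radius and $\overline G$ for its complement, and $\nabla$ denotes the join. Maximizing $\rho(G)$ over a minor-closed class is a basic problem of spectral extremal graph theory. Tait and Tobin \cite{TT} solved it for large planar and outerplanar graphs. Nikiforov \cite{Nik} considered $K_{2,t}$-minors, and Tait generalized his bound as follows.

\begin{thm}[\cite{Tait}]\label{tait}
For $2\le s\le t$ and sufficiently large $n$, the spectral radius of an $n$-vertex $K_{s,t}$-minor free graph is at most the larger root of $(z-s+2)(z-t+1)=(s-1)(n-s+1)$.
\end{thm}

Write $n-s+1=pt+q$ with $1\le q\le t$, and put
$$\beta=\Big\lfloor\frac{t+1}{s+1}\Big\rfloor,\qquad \alpha=t-(\beta-1)(s+1),\qquad Y=\overline{(\beta-1)K_{1,s}\cup K_{1,\alpha}}.$$
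If $\beta=2$, let $Z$ be obtained from $Y$ by subdividing once the edge between the two star centers. If $\beta=1$ and $t=8$, let $Z$ be the complement of the Petersen graph. In all other cases $Z$ is undefined. Set
$$G_1=K_{s-1}\nabla(pK_t\cup K_q),\qquad G_2=K_{s-1}\nabla\big((p-q)K_t\cup qY\big),$$
$$G_3=K_{s-1}\nabla\big((p-1)K_t\cup Z\big).$$
Call an $n$-vertex $K_{s,t}$-minor free graph \emph{extremal} if its spectral radius is as large as possible. Tait conjectured that $G_1$ is extremal for large $n$. Zhai and Lin found the correct answer.

\begin{thm}[\cite{ZL}]\label{zl}
Let $2\le s\le t$ and let $n$ be sufficiently large. If $q=2$ and $Z$ is defined, the unique extremal graph is $G_3$. Otherwise it is $G_2$ for $q\le2\beta-2$ and $G_1$ for $q>2\beta-2$.
\end{thm}

This theorem has been extended to $A_\alpha$-matrices by Zhang and Lou \cite{ZLou}, to complete multipartite minors by Zhai, Fang and Lin \cite{ZFL}, and to hypergraphs by Liu and O \cite{LO}. All these results are stated for sufficiently large $n$. The closest explicit result we know is Nikiforov's \cite{Nik}, which gives Theorem \ref{tait} for $s=2$ and $n\ge400t^6$. For long even cycles as forbidden subgraphs, the corresponding threshold was recently shown to be linear \cite{KLS}. This suggests the following problem.

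\begin{prob}
Let $N(s,t)$ be the least positive integer such that the conclusion of Theorem \ref{zl} holds for all $n\ge N(s,t)$. How large is $N(s,t)$, and what happens below it?
\end{prob}

To state our main result, define
\begin{align*}
\Lambda(w)&=(\beta-1)\frac{(s-1)(w-s)}{w^2-s}+\frac{(\alpha-1)(w-\alpha)}{w^2-\alpha},\\
\kappa(w)&=t-\frac{(w+1)(w-t)\Lambda(w)}{w-t-w\Lambda(w)}.
\end{align*}

\begin{thm}\label{main}
Let $2\le s\le t$ and $n\ge2^{40s}t^2$. If $\beta\le2$, the conclusion of Theorem \ref{zl} holds. If $\beta\ge3$ and $\kappa=\kappa(\rho(G_1)+1)$, then the set of extremal graphs is
$$\begin{cases}\{G_2\}&\text{if }q<\kappa;\\ \{G_1,G_2\}&\text{if }q=\kappa;\\ \{G_1\}&\text{if }q>\kappa.\end{cases}$$
\end{thm}

The number $\kappa$ is explicit, since $\rho(G_1)$ is the largest root of
$$(z-s+2)(z-t+1)=(s-1)\Big(n-s+1-\frac{q(t-q)}{z-q+1}\Big).$$
We shall see in \eqref{kappa} that $\kappa$ falls below $2\beta-1$ by an amount of order $t^2/\sqrt{sn}$. Letting $n\to\infty$ recovers Theorem \ref{zl}. When $s$ is fixed and $n$ has order $t^2$, Tait's graph $G_1$ replaces $G_2$ for a positive proportion of the residues $q$.

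We have not optimized the constant $40$. However, the next theorem shows that $2^{40s}$ cannot be replaced by a subexponential function, nor $t^2$ by $o(t^2)$.

\begin{thm}\label{sharp}
Let $100\le s\le t$. No extremal graph has $s-1$ vertices of degree $n-1$ if

\noindent(i) $10^6t^2/s\le n\le 3^{\lfloor s/10\rfloor}t/10$, or

\noindent(ii) $110t^2/s\le n\le st^2/50$ and $q=2$.

\noindent In case (i), even the inequality of Theorem \ref{tait} fails.
\end{thm}

Together, these theorems locate the threshold in Theorem \ref{zl}. Throughout the paper, implied constants are absolute.

\begin{thm}\label{threshold}
There are absolute constants $c,C>0$ such that, for all $2\le s\le t$,
$$c\Big(\frac{t^4}s+1.1^s\Big)\le N(s,t)\le C\Big(\frac{t^4}s+2^{81s}\Big).$$
Moreover, if $t\ge2^{23s}$, then $\displaystyle N(s,t)=\big(1+O(s/t)\big)\frac{(s-1)^3}{(s+1)^4}\,t^4$.
\end{thm}

Three tools are used in the proofs: an edge bound for unbalanced bipartite graphs with a singly exponential constant (Lemma \ref{volume}), integration over the level sets of an eigenvector (Lemma \ref{level}), and an exact additive measure for comparing components (Lemma \ref{join}). The graphs $Y$ and $Z$, and the plan of treating components according to their order, are due to Zhai and Lin.

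\section{Preliminaries}

Let $|G|$ and $e(G)$ be the order and size of $G$, and let $\vol_G(S)=\sum_{v\in S}d_G(v)$. From now on, $2\le s\le t$, $k=s-1$ and $P=2^{12s}t$.

Call $H$ \emph{admissible} if $K_k\nabla H$ is $K_{s,t}$-minor free. Minors of admissible graphs are admissible, and so are all graphs of order at most $t$. Since $K_{s,t}$ is $s$-connected, gluing $K_{s,t}$-minor free graphs along a $k$-clique creates no $K_{s,t}$-minor. Hence a graph is admissible if and only if its components are.

\begin{lem}[\cite{ZL}]\label{small}
A graph $H$ of order $t+1$ is admissible if and only if every component of $\overline H$ has more than $s$ vertices.
\end{lem}

\begin{proof}
The graph $K_k\nabla H$ has order $s+t$. So it has a $K_{s,t}$-minor exactly when some components of its complement $kK_1\cup\overline H$ have total order $s$.
\end{proof}

In particular, an admissible graph has no $K_{a,t+1-a}$-minor with $1\le a\le s$, which is the \emph{$(s,t)$-property} of \cite{ZL}. Its maximum degree is at most $t-1$. We quote two structural results.

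\begin{lem}[\cite{DJS}]\label{djs}
If $t\ge3$, $j\ge2$ and $H$ is a connected $K_{1,t}$-minor free graph of order $t+j$, then $e(H)\le\binom t2+j$.
\end{lem}

For $b+c=t-1$, let $F_{b,c}$ consist of a $(t-1)$-clique and a disjoint path $u_1u_2u_3$, with $u_1$ joined to $b$ vertices of the clique and $u_3$ to the other $c$. Thus $Z=F_{s,t-1-s}$ when $\beta=2$.

\begin{lem}[{\cite[Section 3]{ZL}}]\label{two}
Let $t\ge4$ and $\beta\le2$. A connected admissible graph with $t+2$ vertices and $\binom t2+2$ edges is either the complement of the Petersen graph or some $F_{b,c}$ with $b,c\ge s$. The graph $Z$ is admissible whenever it is defined.
\end{lem}

The list in \cite{ZL} also allows a third part of the clique, joined to $u_2$. That part must be empty, since contracting an edge between it and $u_2$ would give a vertex of degree $t$. The inequalities $b,c\ge s$ follow by contracting $u_1u_2$ and applying Lemma \ref{small}.

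We next turn to edge bounds. The first is Mader's classical argument \cite{Mader}.

\begin{lem}\label{mader}
Let $d_0=2^{s-2}t$. Every graph $G$ with $e(G)\ge d_0|G|>0$ has a $K_{s,t}$-minor.
\end{lem}

\begin{proof}
We use induction on $s$, starting from the obvious case $s=1$. Pass to a minimal minor satisfying the hypothesis. Each of its edges lies in at least $d_0$ triangles, as otherwise it could be contracted. So the neighborhood of a non-isolated vertex $v$ has minimum degree at least $d_0$, and hence has a $K_{s-1,t}$-minor. Now add $v$.
\end{proof}

Let $g(m)=m^{(1+\log_2m)/2}$. Then $g$ increases on $[1,\infty)$ and $g(m)=mg(m/2)$. The treatment of low-degree vertices in the next proof is in the spirit of \cite{KW,FW}.

\begin{lem}\label{cliques}
Let $\mathcal Q$ be a nonempty finite multiset of $r$-cliques in a graph $\Gamma$ of order $m$. There are disjoint connected vertex sets $V_1,\dots,V_r$ such that at least $|\mathcal Q|/(17^rg(m))$ members of $\mathcal Q$ meet all of them.
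\end{lem}

\begin{proof}
We use induction on $m$. If $r=1$ or $m<6r$, then $\binom mr\le17^rg(m)$, and we take the vertices of a most frequent member as singletons. So let $r\ge2$ and $m\ge6r$.

Suppose that $d(v)<m/2$ for some $v$. If at least $|\mathcal Q|/m$ members contain $v$, put $V_r=\{v\}$ and apply induction to the resulting $(r-1)$-cliques in $\Gamma[N(v)]$. This suffices because $mg(m/2)=g(m)$. Otherwise apply induction to $\Gamma-v$, which suffices because $g(m-1)/(m-1)\le g(m)/m$.

Now let $\delta(\Gamma)\ge m/2$. Choose vertices $c_1,\dots,c_r$, and a color in $\{1,\dots,r\}$ for each vertex, all uniformly and independently. Call $Q\in\mathcal Q$ \emph{good} if its vertices get distinct colors and each $c_i$ lies outside $Q\cup\{c_1,\dots,c_{i-1}\}$ and is adjacent to the vertex of $Q$ with color $i$. This has probability at least
$$\frac{r!}{r^r}\Big(\frac{m/2-2r}{m}\Big)^r\ge(6e)^{-r}>17^{-r}.$$
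Fix an outcome with at least $17^{-r}|\mathcal Q|$ good members. The $c_i$ are then distinct. Let $V_i$ consist of $c_i$ and its neighbors of color $i$ outside $\{c_1,\dots,c_r\}$.
\end{proof}

Thomason \cite{Tho} proved the bipartite form of the following lemma with $4^{s+1}s!\,t$ in place of $P$. We need to remove the factorial.

\begin{lem}\label{volume}
If $G$ is $K_{s,t}$-minor free and $B\subseteq V(G)$, then $\vol_G(B)\le k(|G|-|B|)+P|B|$.
\end{lem}

\begin{proof}
By Lemma \ref{mader}, the edges inside $B$ contribute at most $2d_0|B|$. Let $A_1$ be the set of vertices outside $B$ with more than $2d_0$ neighbors in $B$. From $2d_0|A_1|\le e(A_1,B)\le d_0(|A_1|+|B|)$ we get $e(A_1,B)\le2d_0|B|$. It therefore suffices to show that
$$\Phi(F):=\sum_{a\in A}\max\{d_F(a)-k,0\}\le(P-4d_0)|B|$$
for every $K_{s,t}$-minor free bipartite graph $F$ with parts $A,B$ in which the degrees in $A$ are at most $2d_0$.

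Take a counterexample of least order. Every vertex of $A$ has degree at least $s$, and no vertex of $B$ is isolated. Deleting a vertex of $A$ shows that $\Phi(F)\le P|B|$. Thus $e(F)\le s\Phi(F)\le sP|B|$, and some $b_0\in B$ has a neighborhood $\Omega$ with $|\Omega|\le sP$.

Suppose that distinct $b,b'\in B$ have $c\ge1$ common neighbors. Deleting one of these and identifying $b$ with $b'$ gives a minor of $F$ and lowers $\Phi$ by at most $2d_0+c$. By minimality, $c>P-6d_0\ge P/2$. Consequently $|\Omega|\ge P/2$, and every vertex of $N(\Omega)$ has at least $P/2$ neighbors in $\Omega$.

Choose $U\subseteq N(\Omega)$ of size $\min\{4s^2,|N(\Omega)|\}$. At least $P/4$ vertices $a\in\Omega$ have $s$ or more neighbors in $U$. This is clear if $U=N(\Omega)$. Otherwise their number is at least $(2s^2P-s|\Omega|)/(4s^2)\ge P/4$. For each such $a$, fix an $s$-set $Q_a\subseteq N(a)\cap U$.

Go through the pairs in $U$, and assign to each an unused $a$ with $Q_a$ containing it, if one exists. Let $\Gamma$ be the graph on $U$ formed by the pairs that receive a vertex. If $a$ is never used, then $Q_a$ is a clique of $\Gamma$. Since $\log_2g(4s^2)=(1+\log_2s)(3+2\log_2s)\le6s$, the number of unused vertices is at least
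$$P/4-8s^4\ge1088^st\ge17^sg(4s^2)t.$$
Lemma \ref{cliques} gives disjoint connected sets $V_1,\dots,V_s$ in $\Gamma$ and $t$ unused vertices with a neighbor in each of them. Adding to $V_i$ the vertices assigned to its pairs makes it connected in $F$. So $F$ has a $K_{s,t}$-minor, a contradiction.
\end{proof}

\begin{lem}\label{level}
Let $a,b\ge0$, and suppose that $\vol_G(S)\le a+b|S|$ for all $S\subseteq V(G)$. Let $x$ be a nonnegative eigenvector for $\lambda=\rho(G)$ with largest entry $1$. Put $\sigma=\sum_vx_v$ and $S_\theta=\{v:x_v>\theta\}$. Then $\sigma\ge\lambda+1$,
$$0\le\int_0^1\big(a+b|S_\theta|-\vol_G(S_\theta)\big)\,d\theta=a-(\lambda-b)\sigma,$$
and $\lambda\le b+\sqrt a$.
\end{lem}

\begin{proof}
The eigenvalue equation at a vertex with entry $1$ gives $\sigma\ge\lambda+1$. The integrals of $|S_\theta|$ and $\vol_G(S_\theta)$ are $\sigma$ and $\sum_vd(v)x_v=\lambda\sigma$. Finally, if $\lambda>b$, then $(\lambda-b)^2\le(\lambda-b)\sigma\le a$.
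\end{proof}

Our last tool is a form of the standard description of joins by walk generating functions. For an admissible graph $H$ and a real $z\ge2t$, let
$$y=(zI-A(H))^{-1}\one=\sum_{i\ge0}z^{-i-1}A(H)^i\one,$$
and define
$$D(H)=\sum_v\big(t-1-d_H(v)\big),\qquad f_z(H)=\sum_v\big(t-1-d_H(v)\big)y_v.$$
Both quantities are additive over components and vanish on $K_t$. Summing the equations $(zI-A(H))y=\one$ gives
\begin{equation}\label{sum}
(z-t+1)\one^Ty=|H|-f_z(H).
\end{equation}
The series for $y$ gives
\begin{equation}\label{entries}
\frac1z+\frac{d_H(v)}{z^2}\le y_v\le\frac1z+\frac{d_H(v)}{z(z-t+1)}\le\frac1{z-t+1},
\end{equation}
so $D(H)/z\le f_z(H)\le D(H)/(z-t+1)$. If $H$ is connected, has minimum degree at least $r\ge1$ and is not $r$-regular, the same series gives
\begin{equation}\label{mindeg}
y_v>\frac1{z-r}\quad\text{for all }v.
\end{equation}
For cliques,
$$f_z(K_j)=\varphi(j):=\frac{j(t-j)}{z-j+1}\qquad(0\le j\le t).$$
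The ratio $\varphi(j)/j$ is strictly decreasing. Also $\varphi$ is strictly concave, being a linear function minus $(z+1)(z+1-t)/(z-j+1)$.

\begin{lem}\label{join}
Let $H,H'$ be admissible graphs of order $n-k$, and suppose that $z=\rho(K_k\nabla H)\ge2t$. Then
\begin{equation}\label{root}
(z-k+1)(z-t+1)=k\big(n-k-f_z(H)\big),
\end{equation}
and $\rho(K_k\nabla H')-z$ has the same sign as $f_z(H)-f_z(H')$.
\end{lem}

\begin{proof}
Let $y'=(zI-A(H'))^{-1}\one$. In $zI-A(K_k\nabla H')$, the Schur complement of the positive definite block $zI-A(H')$ is $(z+1)I-(1+\one^Ty')J$, where $J$ is the all-ones matrix. Its least eigenvalue is $z-k+1-k\one^Ty'$, which therefore has the sign of $z-\rho(K_k\nabla H')$. Apply this to both $H$ and $H'$, and use \eqref{sum}.
\end{proof}

Splitting off the edges of $K_{k,n-k}$ shows that every admissible $H$ of order $n-k$ satisfies
\begin{equation}\label{rough}
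\sqrt{k(n-k)}\le\rho(K_k\nabla H)\le\sqrt{k(n-k)}+t-1.
\end{equation}

\begin{lem}\label{switch}
Let $H,H'$ be admissible graphs on the same vertex set, and let $y$ be the vector of $H$ defined above. If $y^TA(H')y\ge y^TA(H)y$ and $A(H')y\ne A(H)y$, then $f_z(H')<f_z(H)$.
\end{lem}

\begin{proof}
The function $2\cdot\one^Tx-x^T(zI-A(H'))x$ has maximum $\one^Ty'$, attained only at $x=y'=(zI-A(H'))^{-1}\one$. Its value at $y\ne y'$ is at least $\one^Ty$. Now use \eqref{sum}.
\end{proof}

\section{The dominating clique of $G^\star$}

In Sections 3--5 we assume that $n\ge2^{40s}t^2$, that $G^\star$ is extremal and that $\rho=\rho(G^\star)$. By \eqref{rough}, $\rho\ge\sqrt{k(n-k)}\ge2^{19s}t$. Hence
$$\varepsilon:=P/\rho\le1/(256s^4).$$
The following is an effective version of a result of Tait \cite{Tait}.

\begin{thm}\label{dom}
$G^\star$ has a set $K$ of $k$ vertices of degree $n-1$.
\end{thm}

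\begin{proof}
By Lemma \ref{volume}, we may apply Lemma \ref{level} to $G^\star$ with $a=kn$ and $b=P$. We keep its notation. Then
$$(\rho-P)\sigma\le kn\le\rho^2+k^2\le\rho(\rho+1)\le\rho\sigma.$$
It follows that $\rho<\sigma\le(1+3\varepsilon)\rho$ and $\rho^2\le2kn$, and that the integral in Lemma \ref{level} is at most $P\sigma\le2\varepsilon\rho^2$. Its integrand is nonnegative. So for some $\theta\in[1-\frac1{2s},1)$, the set $K=S_\theta$ satisfies
\begin{equation}\label{missing}
kn-\vol_{G^\star}(K)\le4s\varepsilon\rho^2<n/2.
\end{equation}

\begin{claim}
$|K|=k$.
\end{claim}

\begin{proof}
By \eqref{missing}, $|K|\ge k$. For $u\in K$, the entries of $x$ outside $N(u)$ sum to $\sigma-\rho x_u\le(3\varepsilon+\frac1{2s})\rho$. If $K$ contained $s$ vertices, the entries on their common neighborhood would sum to at least $(\frac12-3s\varepsilon)\rho\ge t$. No entry exceeds $1$, so $G^\star$ would contain $K_{s,t}$.
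\end{proof}

Let $W$ be the common neighborhood of $K$ and let $R=V(G^\star)\setminus(K\cup W)$. By \eqref{missing}, $|R|+k\le4s\varepsilon\rho^2$ and $|W|\ge n/2$. A vertex outside $K$ has fewer than $t$ neighbors in $W$. Put $X_0=\sum_{u\in K}x_u$, and for $v\in R$ put $h_v=\sum_{u\in N(v)\setminus R}x_u$.

\begin{claim}\label{rest}
If $R\ne\varnothing$, then $\sum_{v\in R}x_vh_v<|R|X_0^2/\rho$.
\end{claim}

\begin{proof}
For $S\subseteq W\cup R$, Lemma \ref{volume} applied to $G^\star[S\cup R]$ gives $\vol_{G^\star-K}(S)\le k|R|+(P+t)|S|$. By Lemma \ref{level},
$$\lambda:=\rho(G^\star-K)\le(2\varepsilon+2s\sqrt\varepsilon)\rho\le\eta\rho,\qquad\text{where }\eta=\frac1{4s}.$$
Let $A_W$, $A_R$ and $M$ be the $W\times W$, $R\times R$ and $W\times R$ blocks of $A(G^\star)$. Each has operator norm at most $\lambda$. The eigenvalue equations say that
$$x_R=(\rho I-A_R)^{-1}h,\qquad x_W=(\rho I-A_W)^{-1}(X_0\one+Mx_R).$$
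Hence $h=c+M^T(\rho I-A_W)^{-1}M(\rho I-A_R)^{-1}h$, where
$$c_v=\sum_{u\in N(v)\cap K}x_u+X_0\big(M^T(\rho I-A_W)^{-1}\one\big)_v.$$
Each $v\in R$ misses a vertex of $K$, whose entry exceeds $3/4$. So
$$0\le c_v\le X_0-\frac34+\frac{kt}{\rho-t}\le X_0-\frac12\le(1-2\eta)X_0.$$
Since $\lambda^2/(\rho-\lambda)^2\le\eta$, we have $(1-\eta)\|h\|\le\|c\|$. Therefore
$$x_R^Th\le\frac{\|h\|^2}{\rho-\lambda}\le\frac{(1-2\eta)^2}{(1-\eta)^3}\cdot\frac{|R|X_0^2}{\rho}<\frac{|R|X_0^2}\rho,$$
as claimed.
\end{proof}

As in \cite{Tait}, we complete $K$ at the expense of a few vertices of $W$. If $K$ is a clique, let $W_0=\varnothing$. Otherwise let $W_0$ consist of $k$ vertices of $W$ with the smallest entries. In that case, contracting a perfect matching between $K$ and $W_0$ makes $K$ a clique. So $G^\star[W\setminus W_0]$ is admissible in both cases. Add $W_0\cup R$ to it as isolated vertices and join the result to a clique on $K$. This gives a $K_{s,t}$-minor free graph $G'$ of order $n$.

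Let $x'$ agree with $x$ outside $R$ and equal $X_0/\rho$ on $R$. The eigenvalue equations on $K\cup W$ yield
$$0\ge x'^T(A(G')-\rho I)x'=\Big(\frac{|R|X_0^2}\rho-\sum_{v\in R}x_vh_v\Big)+\tau,$$
where $\tau$ is the change due to the edges added inside $K$ and deleted inside $W$. If $K$ is a clique of $G^\star$, then $\tau=0$. Otherwise
$$\tau\ge2\Big(\frac34\Big)^2-2t\,\frac{k\sigma}{|W|}\ge\frac98-\frac{16k^2t}{\rho}>0.$$
By Claim \ref{rest}, we must have $R=\varnothing$, and $K$ must be a clique.
\end{proof}

\section{Characterization of components in $G^\star-K$}

Write $H^\star=G^\star-K$. In this section and the next, unless stated otherwise, $z=\rho$, $f=f_\rho$ and $\psi=f(Y)$. Note that $\rho\ge10st$. By Lemma \ref{join}, $H^\star$ minimizes $f$ among the admissible graphs of order $n-k$. Its components of order at most $t$ are cliques, since adding an edge to $G^\star$ increases $\rho$.

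\begin{thm}\label{Y}
$Y$ is the unique minimizer of $f$ among the admissible graphs of order $t+1$. Hence a component of $H^\star$ of order $t+1$ is isomorphic to $Y$, and it can occur only if $\beta\ge2$.
\end{thm}

\begin{proof}
Let $H$ be a minimizer, with vector $y$, and let $M=\overline H$. Give each pair $uv$ the weight $y_uy_v$. We modify $M$ so that its total weight does not increase and all its components keep more than $s$ vertices, and then apply Lemmas \ref{small} and \ref{switch}.

Let $c$ be a vertex of least entry in a component $T$ of $M$. Rooting a spanning tree at $c$ shows that $T$ weighs at least as much as the star on $V(T)$ with center $c$. If $T$ is not this star, then replacing it by the star either changes $(A(H)y)_c$ or strictly lowers the weight. Both are impossible, so $M$ is a star forest.

Suppose that two stars, with centers $c,c'$ and $y_c\le y_{c'}$, both have more than $s$ leaves. Moving a leaf from $c'$ to $c$ does not increase the weight and changes $(A(H)y)_c$, a contradiction.

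Suppose that a star has more than $2s$ leaves. Detach $s+1$ of them and form a new $K_{1,s}$. By \eqref{entries}, the weight changes by at most $s/(\rho-t+1)^2-(s+1)/\rho^2<0$, again a contradiction. Thus $H\cong Y$. If $\beta=1$, then $Y=K_t\cup K_1$ is disconnected.
\end{proof}

For the rest of this section, let $t\ge4$. Lemmas \ref{small} and \ref{djs} show that a connected admissible graph $C$ satisfies
\begin{equation}\label{defect}
D(C)\ge\begin{cases}j(t-j)&\text{if }|C|=j\le t;\\ t+1-2\beta=D(Y)&\text{if }|C|=t+1;\\ j(t-3)&\text{if }|C|=t+j,\ j\ge2.\end{cases}
\end{equation}

\begin{lem}\label{replace}
Let $H_0$ be a union of components of $H^\star$ other than $K_t$. If $H_1$ is admissible (possibly null), $|H_1|\equiv|H_0|\pmod t$ and $|H_1|\le|H_0|+2t$, then $f(H_0)\le f(H_1)$.
\end{lem}

\begin{proof}
By \eqref{defect}, $|C|\le3D(C)$ for every component $C\not\cong K_t$ of $H^\star$. These components therefore have at most $3D(H^\star)\le3\rho\varphi(q)\le t^2$ vertices in total. So $H^\star$ has at least two components $K_t$. We may thus replace $H_0$ by $H_1$ and restore the order by adding or deleting copies of $K_t$.
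\end{proof}

\begin{thm}\label{Z}
If $H^\star$ has a component $C$ of order at least $t+2$, then $Z$ is defined and $C\cong Z$.
\end{thm}

\begin{proof}
Let $|C|=t+j$. By \eqref{defect}, $f(C)\ge j(t-3)/\rho$. Each comparison below is an application of Lemma \ref{replace}.

\begin{claim}
$j\le3$ and $\beta\le2$.
\end{claim}

\begin{proof}
Suppose that $j\ge4$, and let $r\in\{0,\dots,t-1\}$ be its residue modulo $t$. If $r\ge4$, then $\varphi(r)\le r(t-4)/(\rho-3)<j(t-3)/\rho$. If $1\le r\le3$, then $j\ge t+1$ and
$$\varphi(r)\le\frac{t^2}{4(\rho-2)}\le\frac{t(t-3)}{\rho-2}<\frac{j(t-3)}\rho.$$
Also $\varphi(0)=0$. In every case $f(K_r)<f(C)$, a contradiction.

If $\beta\ge3$, then $2\beta-4\ge\frac{\beta+1}2>\frac{t+1}{2s+2}$, so $(2\beta-4)\rho>t^2$. This gives $\psi\le\frac{t+1-2\beta}{\rho-t+1}<\frac{t-3}\rho$. Thus $f(jY)<f(C)$, a contradiction.
\end{proof}

\begin{claim}
$j=2$ and $e(C)=\binom t2+2$.
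\end{claim}

\begin{proof}
Suppose that $j=3$. Then $f(C)\le\varphi(3)=3(t-3)/(\rho-2)$. If $e(C)<\binom t2+3$, then $f(C)\ge(3t-7)/\rho>\varphi(3)$. So $e(C)=\binom t2+3$, and by \eqref{mindeg} with $r=2$, $C$ has a vertex $v$ of degree one. Apply Lemma \ref{two} to $C-v$. If $C-v\cong F_{b,c}$, contracting $u_1u_2u_3$ turns it into $K_t$. If $C-v$ is the complement of the Petersen graph, contracting any of its edges at the neighbor of $v$ gives a vertex with $7=t-1$ neighbors besides $v$. Either way $C$ has a $K_{1,t}$-minor, which is impossible.

Hence $j=2$. If $e(C)<\binom t2+2$, then \eqref{mindeg} with $r=1$ gives $f(C)>2(t-2)/(\rho-1)=\varphi(2)$, a contradiction.
\end{proof}

Now Lemma \ref{two} applies to $C$. If $\beta=1$, then $t-1<2s$, so $C$ is the complement of the Petersen graph, as required. Let $\beta=2$. If $C\cong F_{b,c}$ with $b,c>s$, assume by symmetry that $y_{u_1}\ge y_{u_3}$. Transferring a clique neighbor from $u_3$ to $u_1$ keeps both parts of size at least $s$. Transferring $c-s$ of them produces $Z$, and $f(Z)<f(C)$ by Lemma \ref{switch}, a contradiction.

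Finally, if $C$ is the complement of the Petersen graph and $\beta=2$, then $(s,t)=(3,8)$ and $f(C)=10/(\rho-6)$. Here $D(Z)=10$, and the vertices of $Z$ of degree below $7$ have degrees $2,4,5$. By \eqref{entries}, $f(Z)\le\frac{10(\rho-2)}{\rho(\rho-7)}<f(C)$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{lem}\label{three}
$G^\star$ is isomorphic to $G_1$, to $G_2$ with $\beta\ge2$, or to $G_3$ with $q=2$.
\end{lem}

\begin{proof}
If $1\le i\le j<t$, then $\varphi(i-1)+\varphi(j+1)<\varphi(i)+\varphi(j)$. So at most one component of $H^\star$ has order less than $t$. This settles $t=2$, where no component has order greater than $t$.

Let $t=3$. A component $C$ with $|C|>3$ is a path, as it has no $K_{1,3}$- or $K_{2,2}$-minor. By \eqref{mindeg}, $f(C)>2/(\rho-1)=\max\{\varphi(0),\varphi(1),\varphi(2)\}$. Replacing $C$ by triangles and at most one smaller clique would lower $f$. Thus $G^\star\cong G_1$.

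Now let $t\ge4$. By Theorems \ref{Y} and \ref{Z}, each component is a clique, $Y$ or $Z$. Suppose first that $Z$ occurs. By \eqref{mindeg},
\begin{equation}\label{rates}
f(Z)>\tfrac23\varphi(3),\qquad\text{and}\qquad\psi>\tfrac13\varphi(3)\ \text{ if }\beta=2.
\end{equation}
Since $\varphi(j)/j$ decreases, we obtain
$$f(2Z)>\varphi(4),\qquad f(Z\cup K_j)>\varphi(j+2)\quad(1\le j\le t-2),$$
and $f(Z\cup Y)>\varphi(3)$ if $\beta=2$. Also $f(Z\cup K_{t-1})>\varphi(t-1)\ge\varphi(1)$. By Lemma \ref{replace}, all other components are copies of $K_t$. Hence $q=2$ and $G^\star\cong G_3$.

Suppose that $Z$ does not occur. For $1\le j<t$, strict concavity gives
$$f(K_{j+1})+f(K_{j-1}\cup2Y)<2f(K_j\cup Y).$$
By Lemma \ref{replace}, $K_j$ and $Y$ cannot both occur. By the same lemma there are fewer than $t$ copies of $Y$, since $\psi>0$. The result follows.
\end{proof}

The next lemma does not use the assumption $n\ge2^{40s}t^2$.

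\begin{lem}\label{compare}
If $p\ge q$ and $z=\rho(G_1)\ge2t$, then $\rho(G_2)-\rho(G_1)$ has the sign of $\kappa(z+1)-q$.
\end{lem}

\begin{proof}
Put $w=z+1$, $\Lambda=\Lambda(w)$ and $u=(wI+A(\overline Y))^{-1}\one$. On a star $K_{1,a}$ of $\overline Y$, the vector $u$ equals $\frac{w-a}{w^2-a}$ at the center and $\frac{w-1}{w^2-a}$ at the leaves. Thus $\sum_v(t-1-d_Y(v))u_v=\Lambda$. Summing the equations for $u$ gives $(w+1)\one^Tu+\Lambda=t+1$. Since $zI-A(Y)=wI+A(\overline Y)-J$, the vector of $Y$ is $y=u/(1-\one^Tu)$. Hence
$$f_z(Y)=\frac{(w+1)\Lambda}{w-t+\Lambda}.$$
By Lemma \ref{join}, the required sign is that of
$$\frac{t-q}{w-q}-f_z(Y)=\frac{(t-q)(w-t-w\Lambda)-(w+1)(w-t)\Lambda}{(w-q)(w-t+\Lambda)}.$$
As $0<w\Lambda\le t+1-2\beta<w-t$, this is the sign of $\kappa(w)-q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\beta\ge3$, combine Lemmas \ref{three} and \ref{compare}. Let $\beta\le2$. Then $t\le3s+1$, so $\rho>t^2$. If $Z$ is defined, then
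$$f(Z)\le\frac{2t-6}{\rho-t+1}<\frac{2t-4}\rho\le\varphi(2).$$
So $G^\star\not\cong G_1$ when $q=2$ and $Z$ is defined. With Lemma \ref{three}, this settles $\beta=1$.

Let $\beta=2$. If $q=1$, then $\psi<f(K_t\cup K_1)$ by Theorem \ref{Y}, so $G^\star\cong G_2$. If $q\ge3$, then $q\psi>\varphi(q)$ by \eqref{rates}, so $G^\star\cong G_1$. For $q=2$ it remains to show that $f(Z)<2\psi$. Put $D'(H)=\sum_v(t-1-d_H(v))d_H(v)$. We have $D(Z)=2D(Y)=2(t-3)$ and $\delta(Y)\ge3$. Hence $D'(Z)=D'(Y)+2(t-3)\le\frac53D'(Y)$. By \eqref{entries},
$$\rho f(Z)\le2(t-3)+\frac{5D'(Y)}{3(\rho-t+1)}<2(t-3)+\frac{2D'(Y)}\rho\le2\rho\psi.$$
Thus $G^\star\cong G_3$.
\end{proof}

\section{Proof of Theorems \ref{sharp} and \ref{threshold}}

We now drop the assumption $n\ge2^{40s}t^2$.

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
Put $\ell=\lfloor s/10\rfloor$ and $h=t-2\ell\ge0.8t$. Take disjoint sets $A,B$ with $|B|=s+2\ell\le1.5h$ and $|A|=n-|B|$. For each $a\in A$, choose an $\ell$-set $M_a\subseteq B$ uniformly and independently, and join $a$ to $B\setminus M_a$. A given $4\ell$-subset of $B$ contains $M_a$ with probability at most $(4\ell/|B|)^\ell\le3^{-\ell}$. So the probability that some $4\ell$-set contains $M_a$ for $h$ vertices $a$ is at most
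$$2^{|B|}\Big(\frac{en3^{-\ell}}h\Big)^h\le\Big(\frac{2^{3/2}e}8\Big)^h<1.$$
Fix a bipartite graph $G$ for which this does not happen.

Suppose that $G$ has a $K_{s,t}$-minor. At least $s+t-|B|=h$ branch sets avoid $B$. They are single vertices of $A$, so they all lie on the same side of $K_{s,t}$. Take $s$ branch sets on the other side. They meet $B$ in disjoint nonempty sets, at least $s-2\ell$ of which are singletons. Our $h$ vertices are adjacent to all these singletons. Their sets $M_a$ therefore lie in a common $4\ell$-set, a contradiction.

Finally, $\ell\ge s/11$, $n\ge10^6s$ and $t\le10^{-3}\sqrt{sn}$. Hence
$$\rho(G)^2\ge\frac{e(G)^2}{|A||B|}=|A|\Big(s+\frac{\ell^2}{s+2\ell}\Big)>1.006sn>(\sqrt{sn}+t)^2.$$
So $\rho(G)$ exceeds both the upper bound in \eqref{rough} and the bound in Theorem \ref{tait}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
Let $r=\lfloor(t+1)/3\rfloor$. Take a plane tree of order $t+2$ and depth two, whose root $v$ has $r$ children, each having at least two children. Add a cycle through the leaves in their planar order. The resulting graph $M$ is a Halin graph, and so is $3$-connected \cite{Halin}. It has $2t+2-r$ edges, and therefore
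$$\sum_a\big(t-1-d_{\overline M}(a)\big)=2t-2r\le1.34t.$$
Let $K$ be a $k$-clique and $u\in K$. Form $G_0$ by joining $K$ to $\overline M$ and deleting the edge $uv$.

\begin{claim}
$G_0$ is $K_{s,t}$-minor free.
\end{claim}

\begin{proof}
The graph $G_0$ is connected and has order $s+t+1$. So it suffices to show that, after any edge $ab$ is contracted, the complement has a connected subgraph on more than $t$ vertices. If at most one of $a,b$ lies in $M$, take $M-\{a,b\}$. Otherwise $M-\{a,b\}$ is connected and has $t$ vertices. If $v\notin\{a,b\}$, add $u$ to it. If $a=v$, then $b$ is a leaf of the tree. In the complement the contracted vertex is adjacent to the parent of $b$, so we may add the contracted vertex.
\end{proof}

Add $p-1$ disjoint copies of $K_t$, each joined to $K$, to obtain a $K_{s,t}$-minor free graph $G$ of order $n$. Let $H$ be any admissible graph of order $n-k$, and put $z=\rho(K_k\nabla H)$. We show that $\rho(G)>z$. By \eqref{rough}, $10t\le z\le kt/6$.

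By \eqref{defect}, each component of $H$ of order not divisible by $t$ contributes at least $0.98t$ to $D(H)$. If there is only one such component, its order is $2$ modulo $t$ and it contributes at least $2(t-3)$. Thus $zf_z(H)\ge D(H)\ge1.9t$. Let $x$ equal $1$ on $K$ and $\xi=k/(z-t+1)$ elsewhere. Using \eqref{root}, we get
\begin{align*}
x^T(A(G)-zI)x&=-k(z-k+1)+k\xi(n-k)-2\xi-\xi^2(2t-2r)\\
&=k\xi\Big(f_z(H)-\frac2k-\frac{2t-2r}{z-t+1}\Big)\\
&\ge\frac{k\xi t}z\Big(1.9-\frac13-1.34\cdot\frac{10}9\Big)>0.
\end{align*}
Hence $\rho(G)>z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
First let $\beta\ge3$. Let $a_1,\dots,a_\beta$ be the numbers of leaves of the stars of $\overline Y$, and put
$$m=\sum_i(a_i-1)=t+1-2\beta,\qquad\mu=m^2-\sum_i(a_i-1)^2.$$
Then $t^2\ge\mu\ge m(\beta-1)(s-1)\ge t^2/18$. For $w\ge3t$ we have $w\Lambda(w)=m-\frac1w\sum_ia_i(a_i-1)+O(t^2/w^2)$. Consequently
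$$t-\kappa(w)=\frac{(1+1/w)\,w\Lambda(w)}{1-w\Lambda(w)/(w-t)}=m+\frac\mu w+O\Big(\frac{t^3}{w^2}\Big),$$
that is,
\begin{equation}\label{kappa}
\kappa(w)=2\beta-1-\big(1+O(t/w)\big)\frac\mu w.
\end{equation}
So there is an absolute constant $C_1\ge3$ such that $2\beta-2<\kappa(w)<2\beta-1$ for $w\ge\mu+C_1t$, while $\kappa(w)<2\beta-2$ for $C_1t\le w\le\mu-C_1t$. By \eqref{rough}, $w=\rho(G_1)+1$ differs from $\sqrt{kn}$ by at most $t$. With $C_2=C_1+1$, Theorem \ref{main} gives
\begin{equation}\label{upper}
N(s,t)\le\max\big\{2^{40s}t^2,\ (\mu+C_2t)^2/k\big\}+1.
\end{equation}

Now take the largest $n\le(\mu-C_2t)^2/k$ for which $q=2\beta-2$. If $t$ exceeds an absolute constant $t_0$, then $p\ge q$ and $C_1t\le w\le\mu-C_1t$. Lemma \ref{compare} gives $\rho(G_2)<\rho(G_1)$, so the conclusion of Theorem \ref{zl} fails for this $n$. Hence
\begin{equation}\label{lower}
N(s,t)\ge(\mu-C_2t)^2/k-t\qquad(\beta\ge3,\ t>t_0).
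\end{equation}
The finitely many pairs with $t\le t_0$ affect only the constants.

If $t\ge2^{23s}$, then $\beta\ge3$ and $\mu^2/k\ge t^4/(324s)\ge2^{40s}t^2$. Since every $a_i\le2s$, we also have $\mu=(1+O(s/t))\big(\frac{s-1}{s+1}\big)^2t^2$. So \eqref{upper} and \eqref{lower} give the asymptotic formula.

For $\beta\le2$, Theorem \ref{main} gives $N(s,t)\le2^{40s}t^2$. Together with \eqref{upper} and the inequality $2^{40s}t^2\le t^4/s+2^{81s}$, this proves the general upper bound.

For the lower bound we first show that $N(s,t)=\Omega(1.1^s)$. We may assume that $s$ is large. If $t\le1.1^s$, then Theorem \ref{sharp}(i) applies to $n=\lfloor3^{\lfloor s/10\rfloor}t/10\rfloor$, and $n\ge1.1^s$, because $3^{1/10}>1.1$. If $t>1.1^s$, then $\beta\ge3$ and \eqref{lower} suffices. Lastly, $N(s,t)=\Omega(t^4/s)$ follows from \eqref{lower} when $\beta\ge3$. When $\beta\le2$ it follows from the exponential bound, since $t\le3s+1$.
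\end{proof}

\end{document}
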